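\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LH}{\mathcal{L}_H}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\hp}[2]{\langle\!\langle #1,#2\rangle\!\rangle_h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Helical Euler flows and $H^2$ regularity]{Existence and Uniqueness of Helical Euler Flows with Bounded Vorticity from $H^2$ Regularity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

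\begin{abstract}
We give a short proof of the theorem of Ettinger and Titi on global existence and uniqueness of weak solutions with bounded vorticity, for the Euler equations with helical symmetry and no vorticity stretching. The only elliptic estimate we quote is the $H^2$ estimate for the Dirichlet problem. The proof needs no Calder\'on--Zygmund theory, no bounds on the Green function and no theory of smooth Euler flows.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $\uu$ and the pressure $p$ of an ideal fluid of unit density, which fills a domain $\D\subset\R^3$ and is driven by a force $\F$, satisfy the Euler equations
\begin{equation}\label{eq:euler}
\partial_t\uu+(\uu\cdot\nabla)\uu=-\nabla p+\F,\qquad \dv\uu=0,\qquad \uu\cdot\nn|_{\partial\D}=0,
\end{equation}
where $\nn$ is the outer unit normal. Fix $\kappa\neq0$. A flow is called helical if it is invariant under the screw motions
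\[
S_\theta(x_1,x_2,x_3)=(x_1\cos\theta+x_2\sin\theta,\ -x_1\sin\theta+x_2\cos\theta,\ x_3+\kappa\theta).
\]
Their orbits are helices tangent to $\xi=(x_2,-x_1,\kappa)$. We consider helical flows for which
\begin{equation}\label{eq:orth}
\uu\cdot\xi=\F\cdot\xi=0.
\end{equation}
The vorticity is then parallel to $\xi$, and its third component $\omega$ is transported without stretching.

Dutrifoy \cite{Dut} proved that smooth flows of this kind exist for all time. Ettinger and Titi \cite{ET} reduced the equations to a planar problem for a stream function $\psi$, and proved global existence and uniqueness of weak solutions with $\omega\in L^\infty$ in a helical pipe. This article gives a simpler proof of their theorem, stated below as Theorem \ref{th:main}.

The proof in \cite{ET} follows Yudovich \cite{Yud}. Uniqueness rests on the bound $\|\psi\|_{W^{2,p}}\le Cp\|\omega\|_{L^p}$ up to the boundary, with its linear growth in $p$, and on a companion bound that controls $\partial_t\nabla\psi$. Existence rests on smooth three-dimensional flows, continued in time by a periodic version of Ferrari's blow-up criterion \cite{Fer}. The recent work of Ding, Li and Niu \cite{DLN} on the exterior of a cylinder also uses a blow-up criterion and a bound linear in $p$.

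The other established route is Lagrangian. For planar flows it is due to Marchioro and Pulvirenti \cite{MP}, and it has been streamlined by Crippa and Stefani \cite{CS} and by Drivas and La \cite{DL}. Guo and Zhao \cite{GZ} carried it out for helical flows in the whole space. It starts from pointwise bounds on the Biot--Savart kernel and its increments. In a pipe these would have to be proved up to the boundary for an operator with variable coefficients. One must also show that every weak solution is carried by its flow, a step that lies outside the elementary argument of \cite{CS}.

We keep Yudovich's energy method and remove the elliptic theory behind it. All that the method needs is that the root mean square of $\nabla^2\psi$ on a disc of radius $r$ be $O(\log(1/r))$. This is a known consequence of Yudovich's bound. Our observation is that it also follows in a few lines from $H^2$ regularity. We test $\nabla^2\psi$ against a field supported in the disc and estimate the solution of the dual problem in a weighted $L^2$ norm. The planar Sobolev inequality costs a factor $\sqrt{\log(1/r)}$, and removing the weight costs another. The passage to the dual problem uses the same integration by parts as the energy estimate, and it treats the boundary and the variable coefficients at once. A single Gronwall argument then gives both stability and uniqueness among solutions with vorticity in $L^2$. For existence we transport the vorticity by smooth, compactly supported planar fields.

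The individual devices are classical. The integration by parts is an identity of Rellich type \cite{Rel}. Duality combined with weighted $L^2$ norms is borrowed from maximum norm estimates for finite elements, due to Nitsche \cite{Nit}, Frehse and Rannacher \cite{FR}, and Rannacher and Scott \cite{RS}. The summation over dyadic discs is Morrey's, and time stepping was used for existence in \cite{CS}. To our knowledge, the use of the weighted duality argument in place of Yudovich's elliptic estimate is new.

Section \ref{sc:geo} recalls the planar problem. Section \ref{sc:fun} contains the elliptic estimate, the weak formulation and the main theorem. Uniqueness is proved in Section \ref{sc:uni} and existence in Section \ref{sc:exi}.

\section{Geometrical Setting and Stream Function Formulation}\label{sc:geo}

Let $\D$ be invariant under every $S_\theta$. As in \cite{ET}, its cross section
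\[
\D_0=\{x=(x_1,x_2):(x_1,x_2,0)\in\D\}
\]
is a bounded, simply connected domain with twice differentiable boundary, by which we mean a boundary of class $C^2$. Write $(a_1,a_2)^\perp=(-a_2,a_1)$, and set
\[
K(x)=\frac1{\kappa^2+|x|^2}\begin{pmatrix}\kappa^2+x_2^2&-x_1x_2\\-x_1x_2&\kappa^2+x_1^2\end{pmatrix},
\qquad \LH\psi=\dv(K\nabla\psi).
\]
The matrix $K$ is smooth and symmetric, with eigenvalues $1$ and $\kappa^2/(\kappa^2+|x|^2)$. Hence, for some $\lambda>0$,
\begin{equation}\label{eq:ell}
\lambda|\zeta|^2\le K(x)\zeta\cdot\zeta\le|\zeta|^2,\qquad x\in\D_0,\ \zeta\in\R^2.
\end{equation}

A smooth helical flow satisfying \eqref{eq:orth} is determined by a stream function $\psi$ on $\D_0$, through $(u_1,u_2)=(K\nabla\psi)^\perp$ and $\kappa u_3=x_1u_2-x_2u_1$. With $f=\partial_1F_2-\partial_2F_1$, the equations \eqref{eq:euler} become
\begin{equation}\label{eq:planar}
\partial_t\omega+\vv\cdot\nabla\omega=f,\qquad \vv=\nabla^\perp\psi,\qquad \omega=\LH\psi,\qquad \psi|_{\partial\D_0}=0;
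\end{equation}
see \cite[Section 2]{ET}. We recall this only to explain the meaning of \eqref{eq:planar}. The main theorem of \cite{ET} is a statement about the planar problem, and our proof uses no result of that paper.

\section{Functional Setting and Weak Formulation}\label{sc:fun}

\subsection{Function spaces}

Spatial integrals and function spaces refer to $\D_0$ unless another set is indicated, and $\|\cdot\|_p$ is the $L^p$ norm. Constants $C$ depend only on $\D_0$ and $\kappa$. We equip $H^1_0$ with the inner product
\[
\hp{a}{b}=\int K\nabla a\cdot\nabla b .
\]
By \eqref{eq:ell}, its norm $\|\cdot\|_h$ is equivalent to the usual one. Let $V=H^2\cap H^1_0$. Then $\hp{a}{b}=-\int(\LH a)\,b$ for $a\in V$ and $b\in H^1_0$.

Throughout, $x\in\D_0$ and $0<r\le\frac12$, and we put
\[
\ell(r)=\log\frac1r,\qquad B(x,r)=\{y\in\D_0:|y-x|<r\},\qquad I_rq(x)=\int_{B(x,r)}\frac{|q(y)|}{|x-y|}\,dy .
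\]
Note that $\ell(r)\ge\log2$. The next lemma collects three standard facts.

\begin{lemma}\label{lm:pot}
For $w\in W^{1,1}$, $z\in H^1$ and $q\in L^2$,
\begin{gather}
|w|\le C\,I_r\big(r^{-1}|w|+|\nabla w|\big)\quad\text{a.e.},\label{eq:sob}\\
\|z\|_{L^2(B(x,r))}\le Cr\sqrt{\ell(r)}\,\|z\|_{H^1},\label{eq:sqrtlog}\\
I_rq(x)\le C\sum_{k\ge0}\|q\|_{L^2(B(x,2^{-k}r))}.\label{eq:dyadic}
\end{gather}
\end{lemma}

\begin{proof}
By Young's inequality, $I_r$ is bounded on $L^1$ and on $L^2$, with constant $2\pi r$. So it suffices to prove \eqref{eq:sob} for smooth $w$. Each $x$ is the vertex of a sector contained in $\D_0$, of fixed aperture and fixed radius $c\le1$. For a unit vector $e$ pointing into the sector and $0<s<cr$,
\[
|w(x)|\le|w(x+se)|+\int_0^{cr}|\nabla w(x+\sigma e)|\,d\sigma .
\]
Average over $s$ and $e$. In polar coordinates $ds\,de=dy/|x-y|$, which gives \eqref{eq:sob}.

Next let $q=|z|+|\nabla z|$. Apply \eqref{eq:sob} with radius $\frac12$, and use the Cauchy--Schwarz inequality on the part of the integral outside the disc of radius $r$. This gives
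\[
|z|\le C I_rq+C\sqrt{\ell(r)}\,\|q\|_2\quad\text{a.e.}
\]
Taking the norm in $L^2(B(x,r))$ proves \eqref{eq:sqrtlog}.

Finally, \eqref{eq:dyadic} is the Cauchy--Schwarz inequality on the annuli $2^{-k-1}r\le|x-y|<2^{-k}r$.
\end{proof}

\subsection{Elliptic regularity}

We quote one result on elliptic equations \cite[Theorems 8.3 and 8.12]{GT}.

\begin{theorem}[$H^2$ regularity]\label{th:H2}
For each $q\in L^2$ there is exactly one $\psi\in H^1_0$ with $\LH\psi=q$. It belongs to $V$, and $\|\psi\|_{H^2}\le C\|q\|_2$.
\end{theorem}

The following integration by parts is used twice: in Lemma \ref{lm:local} and in the energy estimate.

\begin{lemma}\label{lm:rellich}
Let $a,b\in V$, and let $X$ be an $H^1$ vector field with $X\cdot\nn=0$ on $\partial\D_0$. Then
\[
\Big|\int(\LH a)\,X\cdot\nabla b+(\LH b)\,X\cdot\nabla a\Big|\le C\int\big(|X|+|\nabla X|\big)|\nabla a||\nabla b| .
\]
\end{lemma}

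\begin{proof}
Let
\[
Y=(X\cdot\nabla b)K\nabla a+(X\cdot\nabla a)K\nabla b-(K\nabla a\cdot\nabla b)X.
\]
For smooth $a,b,X$, the symmetry of $K$ gives, with summation over repeated indices,
\begin{align*}
\dv Y={}&(\LH a)\,X\cdot\nabla b+(\LH b)\,X\cdot\nabla a\\
&+K_{ij}\,\partial_iX_k\,(\partial_ja\,\partial_kb+\partial_jb\,\partial_ka)-\dv(K_{ij}X)\,\partial_ia\,\partial_jb .
\end{align*}
So the integral of the right-hand side equals $\int_{\partial\D_0}Y\cdot\nn$. This equality extends by density to $a,b\in H^2$ and $X\in H^1$, because $H^1$ embeds in $L^4$ and has traces in $L^3(\partial\D_0)$. Under our hypotheses, $\nabla a$ and $\nabla b$ are normal to the boundary and $X$ is tangent to it. Thus all three terms of $Y\cdot\nn$ vanish.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lm:local}
Let $\psi\in V$, $G=|\LH\psi|+|\nabla\psi|$ and $\rho(y)=r+|y-x|$. Then
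\[
\|\nabla^2\psi\|_{L^2(B(x,r))}\le Cr\sqrt{\ell(r)}\;\|G/\rho\|_2 .
\]
\end{lemma}

\begin{proof}
Write $B=B(x,r)$ and $\ell=\ell(r)$. Note that $|\nabla\rho|\le1$, and that $\rho\le2r$ on $B$.

\emph{Step 1: the dual problem.} Take a field $\Phi\in C_c^\infty(B;\R^2)$ with $\|\Phi\|_2\le1$. Let $g\in V$ solve $\LH g=\dv\Phi$, so that
\begin{equation}\label{eq:dual}
\hp{g}{\phi}=\int\Phi\cdot\nabla\phi\qquad\text{for all }\phi\in H^1_0 .
\end{equation}
First choose $\phi\in V$ with $\LH\phi=-g$. By \eqref{eq:sqrtlog} and Theorem \ref{th:H2},
\[
\|g\|_2^2=\int\Phi\cdot\nabla\phi\le\|\nabla\phi\|_{L^2(B)}\le Cr\sqrt\ell\,\|\phi\|_{H^2}\le Cr\sqrt\ell\,\|g\|_2 .
\]
Hence $\|g\|_2\le Cr\sqrt\ell$. Next choose $\phi=\rho^2g$. By \eqref{eq:ell} and $\|\rho\Phi\|_2\le2r$,
\[
\lambda\|\rho\nabla g\|_2^2\le2\|g\|_2\|\rho\nabla g\|_2+2r\big(\|\rho\nabla g\|_2+2\|g\|_2\big).
\]
Therefore
\begin{equation}\label{eq:weighted}
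\|\rho\nabla g\|_2\le C\big(\|g\|_2+r\big)\le Cr\sqrt\ell .
\end{equation}

\emph{Step 2: tangential derivatives.} Fix two Lipschitz vector fields on $\overline{\D}_0$. Let $X^1$ be a Lipschitz extension of the unit tangent field of $\partial\D_0$, and let $X^2(y)=(\operatorname{dist}(y,\partial\D_0),0)$. Both satisfy $X\cdot\nn=0$ on the boundary. For either field $X$, Lemma \ref{lm:rellich} with $a=g$ and $b=\psi$ gives
\[
\Big|\int\Phi\cdot\nabla(X\cdot\nabla\psi)\Big|=\Big|\int(\LH g)\,X\cdot\nabla\psi\Big|\le C\int G\,|\nabla g|\le C\|G/\rho\|_2\|\rho\nabla g\|_2 .
\]
Insert \eqref{eq:weighted} and take the supremum over $\Phi$. We obtain
\begin{equation}\label{eq:tang}
\|\nabla(X^j\cdot\nabla\psi)\|_{L^2(B)}\le Cr\sqrt\ell\;\|G/\rho\|_2,\qquad j=1,2.
\end{equation}

\emph{Step 3: the remaining derivative.} The fields $X^1$ and $X^2$ have no common zero in $\overline{\D}_0$. So at each point one of them, say $X$, has length at least a fixed positive constant. Almost everywhere,
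\[
(\nabla^2\psi)X=\nabla(X\cdot\nabla\psi)+O(|\nabla\psi|),\qquad \operatorname{tr}(K\nabla^2\psi)=\LH\psi+O(|\nabla\psi|).
\]
Use an orthonormal basis whose first vector is $X/|X|$. The first relation controls the entries $11$ and $12$ of the symmetric matrix $\nabla^2\psi$. The second then controls the entry $22$, because $K_{22}\ge\lambda$ in any such basis. Thus
\[
|\nabla^2\psi|\le C\big(|\nabla(X^1\cdot\nabla\psi)|+|\nabla(X^2\cdot\nabla\psi)|+G\big).
\]
The lemma follows from \eqref{eq:tang} and $\|G\|_{L^2(B)}\le2r\|G/\rho\|_2$.
\end{proof}

\begin{proposition}\label{pr:log}
Let $\psi\in V$ and $|\LH\psi|\le M$. Then $\|\nabla\psi\|_\infty\le CM$, and for all $w\in H^1$ and $0<r\le\frac12$,
\begin{equation}\label{eq:form}
\int|\nabla^2\psi|\,w^2\le CM\,\ell(r)\big(\|w\|_2^2+r^2\|\nabla w\|_2^2\big).
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lm:local} twice. In polar coordinates one finds
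\[
\|1/\rho\|_4\le Cr^{-1/2},\qquad \|1/\rho\|_2\le C\sqrt{\ell(r)} .
\]
Theorem \ref{th:H2} and the embedding $H^1\subset L^4$ give $\|G\|_4\le CM$. So the lemma yields $\|\nabla^2\psi\|_{L^2(B(x,r))}\le CM\sqrt{r\ell(r)}$, and \eqref{eq:dyadic} shows that $I_{1/2}(\nabla^2\psi)\le CM$. By H\"older's inequality, also $I_{1/2}(\nabla\psi)\le C\|\nabla\psi\|_4\le CM$. Now \eqref{eq:sob} gives $\|\nabla\psi\|_\infty\le CM$.

It follows that $\|G\|_\infty\le CM$. The lemma now yields
\[
\|\nabla^2\psi\|_{L^2(B(x,r))}\le CMr\,\ell(r),
\]
and \eqref{eq:dyadic} shows that $I_r(\nabla^2\psi)\le CMr\,\ell(r)$.

Let $q=r^{-1}w^2+r|\nabla w|^2$. Applying \eqref{eq:sob} to $w^2\in W^{1,1}$ gives $w^2\le CI_rq$. Since the kernel of $I_r$ is symmetric,
\[
\int|\nabla^2\psi|\,w^2\le C\int|\nabla^2\psi|\,I_rq=C\int q\,I_r(\nabla^2\psi)\le CMr\,\ell(r)\int q .
\]
This is \eqref{eq:form}.
\end{proof}

The definition of a weak solution in \cite{ET} asks only that $\nabla\psi$ be integrable. The following corollary shows that this does not enlarge the class of solutions.

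\begin{corollary}\label{cr:W11}
If $\psi\in W^{1,1}_0$ and $\LH\psi\in L^2$ in the sense of distributions, then $\psi\in V$.
\end{corollary}

\begin{proof}
After subtracting the solution given by Theorem \ref{th:H2}, we may assume $\LH\psi=0$. Let $\chi\in V$ solve $\LH\chi=-\sgn\psi$. By Proposition \ref{pr:log}, $\chi$ is Lipschitz. Approximating $\psi$ in $W^{1,1}$ by test functions gives $\int|\psi|=\int K\nabla\psi\cdot\nabla\chi$.

The functions $\chi_\delta=(|\chi|-\delta)_+\sgn\chi$ are Lipschitz and compactly supported, so $\int K\nabla\psi\cdot\nabla\chi_\delta=0$. As $\delta\to0$, $\nabla\chi_\delta\to\nabla\chi$ boundedly and almost everywhere. Hence $\psi=0$.
\end{proof}

\subsection{The weak formulation and the main theorem}

Fix any $T\in(0,\infty)$.

\begin{definition}\label{df:weak}
Let $f\in L^\infty(\D_0\times(0,T))$, and let $\psi_0\in W^{1,1}_0$ with $\omega_0=\LH\psi_0\in L^2$. A \emph{weak solution} of \eqref{eq:planar} with data $\psi_0,f$ is a function $\psi\in L^1(0,T;W^{1,1}_0)$ such that $\omega=\LH\psi\in L^\infty(0,T;L^2)$ and, with $\vv=\nabla^\perp\psi$,
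\begin{equation}\label{eq:weak}
\int\omega_0\,\phi(\cdot,0)+\int_0^T\!\!\int\big(\omega\,\partial_t\phi+\omega\,\vv\cdot\nabla\phi+f\phi\big)\,dt=0
\end{equation}
for every $\phi\in C_c^\infty(\D_0\times[0,T))$.
\end{definition}

By Corollary \ref{cr:W11} and Theorem \ref{th:H2}, $\psi_0\in V$ and $\psi\in L^\infty(0,T;V)$. In particular, every term in \eqref{eq:weak} is defined.\footnote{The arXiv version of \cite{ET} prints the term containing $\omega_0$ with the opposite sign. The two versions differ only by the substitution $\psi_0\mapsto-\psi_0$.}

\begin{theorem}[Main theorem]\label{th:main}
Let $f\in L^\infty(\D_0\times(0,T))$, and let $\psi_0\in W^{1,1}_0$ with $\LH\psi_0\in L^\infty$. There is a weak solution $\psi\in C([0,T];H^1_0)$ with data $\psi_0,f$ such that
\[
\|\LH\psi(t)\|_\infty\le\|\LH\psi_0\|_\infty+T\|f\|_\infty,\qquad 0\le t\le T .
\]
Every weak solution with these data coincides with $\psi$ almost everywhere.
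\end{theorem}

\begin{remark}
The theorem of \cite{ET} is the case $f=\partial_1F_2-\partial_2F_1$, with $F$ and $f$ bounded, and $\psi_0\in W^{2,p}$ vanishing on the boundary. Two supplements in \cite{ET} are also covered. Uniqueness holds among all solutions with vorticity in $L^\infty(0,T;L^2)$, which is proved there separately by an idea of Kato. Continuous dependence in $H^1_0$, for data with uniformly bounded vorticity, follows from Proposition \ref{pr:stab}.
\end{remark}

\begin{remark}
The proof uses only that $K$ is smooth, symmetric and uniformly elliptic. With $K$ the identity, it proves Yudovich's theorem in a bounded, simply connected $C^2$ domain.
\end{remark}

\section{Proof of Uniqueness}\label{sc:uni}

We identify $H^1_0$ with its dual by means of $\hp{\cdot}{\cdot}$, so that $V\subset H^1_0\subset V'$ with dense embeddings. We use the Lions--Magenes lemma for this triple of Hilbert spaces \cite[Chapter III, Lemma 1.2]{Tem}. It states that if $\alpha\in L^2(0,T;V)$ and $\partial_t\alpha\in L^2(0,T;V')$, then $\alpha$ has a representative in $C([0,T];H^1_0)$, and $\frac{d}{dt}\|\alpha\|_h^2=2\langle\partial_t\alpha,\alpha\rangle$ in the sense of distributions.

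\begin{lemma}\label{lm:time}
Every weak solution satisfies $\partial_t\psi\in L^\infty(0,T;V')$, with
\begin{equation}\label{eq:time}
\langle\partial_t\psi,\phi\rangle=-\int\big(\omega\,\vv\cdot\nabla\phi+f\phi\big),\qquad\phi\in V .
\end{equation}
Its representative in $C([0,T];H^1_0)$ satisfies $\psi(0)=\psi_0$.
\end{lemma}

\begin{proof}
Test \eqref{eq:weak} with the product of a function of $t$ and a function $\phi\in C_c^\infty(\D_0)$. For almost every $t$ this gives
\[
\hp{\psi(t)}{\phi}=\hp{\psi_0}{\phi}-\int_0^t\!\!\int\big(\omega\,\vv\cdot\nabla\phi+f\phi\big)\,ds .
\]
Since $\|\omega\vv\|_{4/3}\le\|\omega\|_2\|\vv\|_4$ is bounded in time, the identity extends by density to $\phi\in W^{1,4}_0$. This space contains $V$, with a continuous embedding, and the assertions follow.
\end{proof}

\begin{proposition}\label{pr:stab}
Let $\psi_1,\psi_2$ be weak solutions with the same $f$, and let $\alpha=\psi_1-\psi_2$. Suppose that $\|\LH\psi_1(t)\|_\infty\le M$ and $\|\LH\alpha(t)\|_2\le N$ for almost every $t$, where $N>0$. Then
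\[
\|\alpha(t)\|_h\le CN^{1-\gamma}\|\alpha(0)\|_h^{\gamma},\qquad 0\le t\le T,
\]
where $\gamma\in(0,1)$ depends only on $MT$, $\D_0$ and $\kappa$.
\end{proposition}

\begin{proof}
Let $E(t)=\|\alpha(t)\|_h^2$. We have
\[
\omega_1\vv_1-\omega_2\vv_2=(\LH\alpha)\vv_1+\omega_2\nabla^\perp\alpha,\qquad \nabla^\perp\alpha\cdot\nabla\alpha=0.
\]
By \eqref{eq:time} and the Lions--Magenes lemma, $E$ is absolutely continuous and
\[
E'=-2\int(\LH\alpha)\,\vv_1\cdot\nabla\alpha .
\]
The field $\vv_1=\nabla^\perp\psi_1$ lies in $H^1$ and is tangent to the boundary. Apply Lemma \ref{lm:rellich} with $a=b=\alpha$ and $X=\vv_1$. Then apply Proposition \ref{pr:log} with $w=\partial_1\alpha$ and $w=\partial_2\alpha$, and use $\|\alpha\|_{H^2}\le CN$. For every $r\in(0,\frac12]$ we obtain
\[
E'\le C\int\big(|\nabla\psi_1|+|\nabla^2\psi_1|\big)|\nabla\alpha|^2\le C_0M\log\frac1r\,\big(E+r^2N^2\big).
\]
If $s\le t$ and $C_0M(t-s)\le1$, Gronwall's inequality for $E+r^2N^2$ gives
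\begin{equation}\label{eq:gron}
E(t)\le\frac{E(s)}r+rN^2 .
\end{equation}

If $E(s)=0$, letting $r\to0$ shows that $E(t)=0$. Otherwise, put $\eta=\sqrt E/N$. By Theorem \ref{th:H2}, $\eta$ is bounded by a constant $C_1$, so we may take $r=\eta(s)/(2C_1)$ in \eqref{eq:gron}. In both cases $\eta(t)\le C_2\,\eta(s)^{1/2}$, with a constant $C_2\ge1$.

Choose a positive integer $m\ge C_0MT$ and divide $[0,t]$ into $m$ equal intervals. Iteration gives $\eta(t)\le C_2^2\,\eta(0)^{\gamma}$ with $\gamma=2^{-m}$.
\end{proof}

In particular, a weak solution with bounded vorticity coincides with every weak solution that has the same data. It remains to construct one.

\section{Proof of Existence}\label{sc:exi}

Choose Borel representatives of $\omega_0$ and $f$ that are bounded everywhere by their $L^\infty$ norms, and let $M=\|\omega_0\|_\infty+T\|f\|_\infty$.

\subsection{Construction of the approximations}

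Choose a sequence in $C_c^\infty(\D_0)$ that is dense in $H^1_0$. Let $P_n$ be the $\hp{\cdot}{\cdot}$-orthogonal projection onto the span of its first $n$ terms. Then $P_n$ has norm at most one, and $P_na\to a$ for every $a\in H^1_0$.

Fix $n$, put $t_k=kT/n$, and start from $\psi^n(0)=\psi_0$. Once $\psi^n(t_k)$ is known, set
\[
\vv^n(t)=\nabla^\perp P_n\psi^n(t_k),\qquad t_k\le t<t_{k+1}.
\]
This field is smooth in $x$, divergence free and compactly supported. Hence the flow $Z_t$ of $\vv^n$, with $Z_0$ the identity, is defined up to time $t_{k+1}$ and consists of area preserving diffeomorphisms of $\D_0$. For $t\le t_{k+1}$, define $\omega^n(t)$ and $\psi^n(t)\in V$ by
\begin{equation}\label{eq:char}
\omega^n(Z_t(x),t)=\omega_0(x)+\int_0^tf(Z_s(x),s)\,ds,\qquad \LH\psi^n(t)=\omega^n(t).
\end{equation}
After $n$ steps, $\psi^n$ is defined on $[0,T]$.

Let $\phi\in C_c^\infty(\D_0\times[0,T])$. For each $x$, both factors of $\omega^n(Z_t(x),t)\,\phi(Z_t(x),t)$ are Lipschitz in $t$. Apply the product rule, integrate in $t$ and $x$, and use the preservation of area. For $0\le s\le t\le T$ this gives
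\begin{equation}\label{eq:approx}
\int\omega^n(t)\phi(t)-\int\omega^n(s)\phi(s)=\int_s^t\!\!\int\big(\omega^n\partial_t\phi+\omega^n\vv^n\cdot\nabla\phi+f\phi\big)\,d\tau .
\end{equation}

\subsection{Uniform bounds}

By \eqref{eq:char}, Theorem \ref{th:H2} and the bound on $P_n$,
\begin{equation}\label{eq:bounds}
\|\omega^n(t)\|_\infty\le M,\qquad\|\psi^n(t)\|_{H^2}\le CM,\qquad\|\vv^n(t)\|_2\le CM .
\end{equation}
Take $\phi$ independent of time in \eqref{eq:approx}. The left-hand side equals $-\hp{\psi^n(t)-\psi^n(s)}{\phi}$, so
\begin{equation}\label{eq:lip}
\|\psi^n(t)-\psi^n(s)\|_h\le C\big(M^2+\|f\|_\infty\big)|t-s| .
\end{equation}

\subsection{Passage to the limit}

The embedding $V\subset H^1_0$ is compact. By \eqref{eq:bounds}, \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, a subsequence of $\psi^n$ converges in $C([0,T];H^1_0)$ to a function $\psi$.

Fix $t$. The functions $\omega^n(t)$ are bounded by $M$ and converge to $\LH\psi(t)$ as distributions. Hence they converge weakly in $L^2$, and $\|\LH\psi(t)\|_\infty\le M$. Moreover, if $t_k\le t<t_{k+1}$, then
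\[
\|P_n\psi^n(t_k)-\psi(t)\|_h\le\|\psi^n(t_k)-\psi(t)\|_h+\|P_n\psi(t)-\psi(t)\|_h\longrightarrow0 .
\]
Thus $\vv^n(t)\to\nabla^\perp\psi(t)$ strongly in $L^2$.

Now let $\phi\in C_c^\infty(\D_0\times[0,T))$, and use \eqref{eq:approx} on the interval $[0,T]$. The inner integral on the right converges at each time $\tau<T$, and it is uniformly bounded by \eqref{eq:bounds}. Dominated convergence gives \eqref{eq:weak}. So $\psi$ is a weak solution with bounded vorticity, and Proposition \ref{pr:stab} shows that there is no other weak solution with the same data. This proves Theorem \ref{th:main}.\qed

\end{document}
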